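# A map colour theorem for rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many distinct points are needed to realize every triangulation of a surface of Euler genus $g$ as an infinitesimally rigid framework? We show that in $\mathbb R^3$, for all but finitely many surfaces, the answer is exactly the Heawood number $\lfloor(7+\sqrt{1+24g})/2\rfloor$. In $\mathbb R^2$ the answer is $\Theta(g^{1/4}/\sqrt{\log g})$. We also show that every surface with $g\ge33$ has a triangulation with no spanning planar Laman subgraph. These results answer questions of Adiprasito and Nevo and of Nevo and Tarabykin, and disprove a conjecture of Clinch et al.

## 1. Introduction

Throughout, $M$ is a closed connected surface of Euler genus $g=2-\chi(M)$, and $\Delta$ is a simplicial triangulation of $M$ with graph $G=(V,E)$. A *motion* of $p:V\to\mathbb R^d$ is a map $q:V\to\mathbb R^d$ with
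$$(q_u-q_v)\cdot(p_u-p_v)=0\qquad\text{for all }uv\in E. \tag{1}$$
It is *trivial* if $q_v=Sp_v+b$ with $S$ skew-symmetric. As in [AN], we call $p$ (infinitesimally) *rigid* if $p(V)$ affinely spans $\mathbb R^d$ and every motion is trivial. Equivalently, the system (1) has rank $d|V|-\binom{d+1}2$.

Let $c_d(\Delta)$ be the least value of $|p(V)|$ over rigid $p$. Let $c_d(M)$ be the least size of a subset of $\mathbb R^d$ into which every triangulation of $M$ has a rigid map.

### Previous results

Fogelsanger [F] proved that every triangulated surface is generically rigid in $\mathbb R^3$. Adiprasito and Nevo [AN] proved that $6\le c_3(S^2)\le76$ and that $c_3(M)$ is always finite. They asked whether $c_3(M)$ is bounded independently of $M$, and they asked for its value.

In the plane, Király [K] proved that 26 points suffice for all planar Laman (minimally rigid) graphs, and that $c_2(M)=O(\sqrt g)$. Nevo and Tarabykin [NT] asked whether $c_2(M)$ is bounded, and whether every triangulated surface has a spanning planar Laman subgraph. They found such subgraphs for $g\le2$, and Kaszanitzky obtained the bound 26 for the double torus (see [C+]).

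Clinch et al. [C+] conjectured that every triangulation contains a spanning triangulated sphere with $g$ holes. They proved this for orientable triangulations of large facewidth.

To my knowledge, no lower bound growing with $g$ was known for $c_2(M)$ or $c_3(M)$.

### New results

Write $\eta(g)=\lfloor(7+\sqrt{1+24g})/2\rfloor$ for the Heawood number.

**Theorem A.** *There is a constant $g_0$ such that every surface $M$ of Euler genus $g\ge g_0$, orientable or not, satisfies*
$$c_3(M)=\eta(g).$$
*Moreover, every surface satisfies $c_3(M)\le20+\sqrt{20g}$. In particular, $c_3(S^2)\le20$.*

The rigid maps we construct are proper colourings of $G$ by points of the curve $(t,t^2,t^3)$. Thus, for large genus, Heawood's colouring theorem remains true if the colouring is also required to be rigid.

A *cut* is a set $X\subseteq V$ such that $G-X$ is disconnected. Let $\sigma(\Delta)$ be the least number of colours in a colouring of $V$ with no monochromatic cut.

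**Theorem B.** *Every triangulation satisfies $\sigma(\Delta)\le c_2(\Delta)\le5\sigma(\Delta)$. As $g\to\infty$,*
$$c_2(M)=\Theta\!\left(\frac{g^{1/4}}{\sqrt{\log g}}\right).$$

**Theorem C.** *Every surface with $g\ge33$ has a triangulation in which every spanning subgraph of minimum degree at least 2 is nonplanar, and indeed has Euler genus at least $g/3-O(\sqrt g)$.*

Hence both questions of [NT] have negative answers, and the conjecture of [C+] is false. I do not compute $g_0$. The exact value of $c_3(M)$ for small genus remains open.

### Method

The lower bounds are short, and most of the work is in the upper bounds. The main tool for Theorem A is a local form of Fogelsanger's theorem (Lemma 3). In characteristic two, no motion changes the dihedral angle at an edge with two generic ends, even when many other vertices coincide.

Differentiating a quadratic identity in characteristic two is the anisotropy method of Papadakis and Petrotou [PP], which was used on the moment curve in [A+]. We prove the identity we need directly. Placing a vertex by bounding the degree of a minor is an idea from [AN].

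For the lower bounds we use face subdivisions, as in [C+], and embedded triple systems, as in Lutz and Møller [LM].

### Quoted results

We use the standard fact that $G$ is 3-connected, and the following results. A triple system is *linear* if any two triples share at most one point. A set is *independent* in a hypergraph if it contains no hyperedge.

* **(E)** (Euler) A loopless multigraph on $h\ge3$ vertices, embedded in $M$ with no disc face of length two, has at most $3(h+g-2)$ edges. The embedding need not be cellular.
* **(H)** (Heawood; Ringel and Youngs; see [R2]) If $g\ge3$, every graph embeddable in $M$ is $\eta(g)$-colourable, and $K_{\eta(g)}$ embeds in $M$.
* **(T)** [R1, JR] If $g\ge5$, then $M$ has a triangulation with $\lceil(7+\sqrt{1+24g})/2\rceil$ vertices.
* **(I)** [DLR] There is $c>0$ such that, for all large $d$, every linear triple system on $N$ points with maximum degree at most $d$ has an independent set of size at least $cN\sqrt{(\log d)/d}$.
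* **(J)** [PR, RS] For all large $N$ there is a linear triple system on $N$ points with independence number $O(\sqrt{N\log N})$.

## 2. Lower bounds and Theorem C

**Lemma 1.** *Let $p$ be a rigid map of any graph into $\mathbb R^d$, $d\ge2$. Then $|p(X)|\ge d$ for every cut $X$.*

*Proof.* The image of each closed neighbourhood affinely spans $\mathbb R^d$. Otherwise its central vertex could move alone, perpendicularly to its edges, and this motion is nontrivial because $p(V)$ spans.

Write $V\setminus X=V_1\sqcup V_2$, with both parts nonempty and no edges between them. Then both sets $p(V_i\cup X)$ span. If $|p(X)|<d$, some nonzero infinitesimal rotation vanishes on $p(X)$. Applying it on $V_1$ and zero elsewhere gives a nontrivial motion. ∎

Let $\Delta^\circ$ be obtained by inserting a vertex of degree three in every triangle of $\Delta$. Every triangle of $\Delta$ is a cut of $\Delta^\circ$.

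Any embedding of $K_N$, $N\ge4$, extends to a triangulation, and we may keep any prescribed triangular faces. To see this, run a cycle $x_1\dots x_m$ of new vertices along each boundary walk $w_1\dots w_m$ of each other face. Add the triangles $w_iw_{i+1}x_i$ and $x_ix_{i+1}w_{i+1}$, and triangulate the rest of that face.

**Lower bound in Theorem A.** By (H), $M$ has a triangulation $\Delta$ containing $K_{\eta(g)}$. By Lemma 1, a rigid map of $\Delta^\circ$ into $\mathbb R^3$ is injective on every triangle of $\Delta$, and hence on this clique. So $c_3(M)\ge\eta(g)$. ∎

**Lower bounds in Theorem B.** Lemma 1 gives $c_2(\Delta)\ge\sigma(\Delta)$.

Take the triple system of (J) with $N=\lfloor\sqrt g\rfloor$, and orient each triple cyclically. At each point $v$, order the other points cyclically so that $w$ immediately follows $u$ whenever $(u,v,w)$ is an oriented triple. This is possible by linearity. The resulting rotation system embeds $K_N$ in an orientable surface of Euler genus at most $\binom N2<g$, with every triple a face.

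Extend this embedding to a triangulation $\Delta$ and pass to $\Delta^\circ$. Then take a connected sum along a triangle to obtain a triangulation of $M$. Every triple is still a cut. Therefore $\sigma=\Omega(\sqrt{N/\log N})=\Omega(g^{1/4}/\sqrt{\log g})$. ∎

**Proof of Theorem C.** Let $\Delta$ be the triangulation in (T). It has $N$ vertices, say, and $2(N+g-2)$ triangles. Let $L$ be a spanning subgraph of $\Delta^\circ$ with minimum degree at least two.

At each inserted vertex choose two edges of $L$. Their other ends form an edge of $\Delta$, and each edge of $\Delta$ arises at most twice. So $L$ contains a subdivision of a simple graph with $N$ vertices and at least $N+g-2$ edges. By (E), the Euler genus of $L$ is at least $(g-2N+4)/3$.

This number is positive. For $g=33$ we have $N=18$, and for $g\ge34$ we have $2N-4<5+\sqrt{1+24g}\le g$. ∎

## 3. Motions in characteristic two

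Fix $k\ge 3$ and a set $A=\{\alpha_1,\dots,\alpha_k\}$ of indeterminates. Take a further indeterminate $\tau_v$ for each $v\in V$. In Sections 3–5 we work over the rational function field $\mathbb K=\mathbb F_2(\alpha,\tau)$.

Each vertex will have a *parameter* $t_v\in A\cup\{\tau_v\}$ and position
$$p_v=(t_v,t_v^2,t_v^3)\in\mathbb K^3.$$
Adjacent vertices will always have different parameters. Up to four points with distinct parameters are affinely independent. A vertex is *free* if no other vertex has its parameter.

We say that $q:V\to\mathbb K^3$ *preserves* a pair $uv$ if the equation in (1) holds for that pair. A motion preserves all edges. A *screw* is a map $s(\xi)=w\times\xi+b$, and $w$ is its *angular part*. Screws form a six-dimensional space and preserve all pairs. We call $t$ *rigid* if every motion is the restriction of a screw.

The following facts hold over any field.

* **(S1)** A screw vanishing at distinct points $p_u,p_v$ has angular part $\omega(p_u-p_v)$ for a scalar $\omega$, and it is zero exactly when $\omega=0$. In particular, a screw vanishing at three noncollinear points is zero.
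* **(S2)** If $q$ preserves all pairs among three noncollinear points, it agrees on them with a unique screw. Indeed, the three equations are independent, so their solution space has dimension six.
* **(S3)** Suppose $q$ agrees with a screw at $a,b,c$ and preserves $va,vb,vc$. If the four points are affinely independent, then $q$ agrees with that screw at $v$.

Given a motion $q$, each triangle $T$ of $\Delta$ has a screw $s_T$, with angular part $w_T$. If the edge $e=uv$ lies in $T$ and $T'$, then
$$w_T+w_{T'}=\omega_e(p_u+p_v)$$
for a scalar $\omega_e$, which vanishes exactly when $s_T=s_{T'}$. Summing around a vertex $v$ gives
$$\sum_{u:\,uv\in E}\omega_{uv}(p_u+p_v)=0. \tag{2}$$

**Lemma 2.** *For $e=uv$ write $p_u+p_v=(x_e,y_e,z_e)$. Every motion satisfies*
$$\sum_{e\in E}\omega_e^2\,x_ey_ez_e=0.$$

*Proof.* Write $w_T=(a_T,b_T,c_T)$, and let $r_e$ be the first coordinate of $q_u+q_v$. If $e$ lies in $T$ and $T'$, then $r_e=b_Tz_e+c_Ty_e$. Hence
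$$\omega_er_e=b_T(c_T+c_{T'})+c_T(b_T+b_{T'})=b_Tc_{T'}+c_Tb_{T'}.$$
It follows that
$$\omega_e^2y_ez_e=(b_T+b_{T'})(c_T+c_{T'})=b_Tc_T+b_{T'}c_{T'}+\omega_er_e.$$
Multiply by $x_e$, use $\omega_ex_e=a_T+a_{T'}$, and sum over all edges:
$$\sum_e\omega_e^2x_ey_ez_e=\sum_T\Big(b_Tc_T\sum_{e\subset T}x_e+a_T\sum_{e\subset T}r_e\Big).$$
Both inner sums vanish, since each vertex of $T$ is counted twice. ∎

**Lemma 3.** *If $uv\in E$ and both $u$ and $v$ are free, then $\omega_{uv}=0$ for every motion. In particular, $t$ is rigid if all vertices are free.*

*Proof.* On our curve, Lemma 2 reads
$$\sum_{ab\in E}\omega_{ab}^2(t_a+t_b)^4(t_a^2+t_at_b+t_b^2)=0.$$
Differentiate with respect to the indeterminates $t_u$ and $t_v$. Derivations of $\mathbb K$ annihilate squares, and $uv$ is the only edge with this pair of parameters. We obtain $\omega_{uv}^2(t_u+t_v)^4=0$.

If every $\omega_e$ vanishes, all triangles have the same screw, because $M$ is connected. ∎

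**Passing to $\mathbb R$.** Suppose that $t:V\to A$ is rigid. Then (1) has rank $3|V|-6$ over $\mathbb K$. So some minor of this order, computed in $\mathbb Z[\alpha_1,\dots,\alpha_k]$, is nonzero modulo 2. It stays nonzero when the $\alpha_i$ are replaced by algebraically independent real numbers. To prove $c_3(M)\le k$, it therefore suffices to find a rigid $t:V\to A$ for each triangulation of $M$.

## 4. Placing vertices one at a time

Let $H\subseteq V$. A *placement* of $H$ is a map $t:H\to A$, extended by $t_v=\tau_v$ for $v\notin H$. The following objects depend on $H$.

* A *hub* is a vertex outside $H$ with at least four neighbours in $H$. Let $Y$ be the set of hubs.
* $\Gamma_H$ is the subgraph of $G$ on $H\cup Y$ formed by $G[H]$ and all edges between $H$ and $Y$.
* $F_H$ is the simple graph on $H$ in which two vertices are adjacent if they are adjacent in $G$ or have a common neighbour outside $H\cup Y$.
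* A *region* is a component of $M\setminus\Gamma_H$. Two triangles belong to the same region exactly when they are joined by a chain of triangles crossing no edge of $\Gamma_H$.
* The *pins* of a region are the vertices of $H\cup Y$ on its triangles.

A placement is *admissible* if it properly colours $F_H$. It is *good* if it is admissible and rigid. By Lemma 3, every injective placement is good.

**Lemma 4.** *For an admissible placement of $H$, every motion has $\omega_e=0$ for all $e\notin E(\Gamma_H)$. Hence all triangles of a region have the same screw.*

*Proof.* If both ends of $e$ lie outside $H$, apply Lemma 3. Otherwise $e$ joins $H$ to a vertex $y\notin H\cup Y$. By the first case, only neighbours in $H$ contribute to (2) at $y$. There are at most three of them, and their parameters are distinct by admissibility. The corresponding vectors $p_u+p_y$ are linearly independent, so their coefficients vanish. ∎

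Define the *cost* of $v\in H$ by
$$\kappa_H(v)=\deg_{F_H}v+2\deg_{\Gamma_H}v.$$

**Lemma 5.** *If $\kappa_H(v)<k$, then every good placement of $H-v$ extends to a good placement of $H$.*

*Proof.* For $e=ab$, let $\ell_e$ be the screw with coordinates $(p_a+p_b,\;p_a\times p_b)/(t_a+t_b)$. It spans the screws vanishing at $p_a$ and $p_b$. Its coordinates are polynomials of degree at most two in each of $t_a,t_b$.

Motions correspond to families of screws $(s_T)$ such that $s_T+s_{T'}=\lambda_e\ell_e$ across each edge $e$, for some scalars $\lambda_e$. Here $\lambda_e=(t_a+t_b)\omega_e$. A vector $\lambda\in\mathbb K^E$ comes from such a family exactly when $\sum_{e\in Z}\lambda_e\ell_e=0$ for every cycle $Z$ of the dual graph.

Let $\mathcal M(t)$ be the matrix of this system, with columns indexed by $E$. Then $t$ is rigid if and only if its columns are independent. For an admissible placement of $H$, Lemma 4 shows that it suffices to check the columns indexed by $E(\Gamma_H)$.

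At the given placement of $H-v$, all columns are independent. So the columns indexed by $E(\Gamma_H)$ have a nonzero maximal minor. It is a polynomial in $\tau_v$ of degree at most $2\deg_{\Gamma_H}v$. Choose $t_v\in A$ which is neither a root of this polynomial nor the parameter of an $F_H$-neighbour of $v$.

We have $F_H-v\subseteq F_{H-v}$, because a vertex with at most three neighbours in $H$ has at most three in $H-v$. So the new placement is admissible, and the nonzero minor shows that it is rigid. ∎

### An auxiliary embedded graph

Assume $h=|H|\ge3$, and start with the drawing of $G[H]$ in $M$. Consider each $y\notin H$ with $j\ge2$ neighbours $u_1,\dots,u_j$ in $H$, listed in cyclic order around $y$. For each $i$ modulo $j$, draw an edge $u_iu_{i+1}$ closely alongside the path $u_iyu_{i+1}$, in the sector between $yu_i$ and $yu_{i+1}$.

The stars joining different vertices $y$ to $H$ meet only in $H$. So we obtain a loopless multigraph $R_0$ on $H$, embedded in $M$, whose new edges have interiors disjoint from $\Gamma_H$. Each hub, with its edges in $\Gamma_H$, lies in its own disc face bounded by the cycle $u_1\dots u_j$. We call this a *hub face*. Every other face of $R_0$ is disjoint from $\Gamma_H$, and hence lies in one region.

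While there is a disc face of length two, delete one of its edges. Call the result $R$. These deletions change neither adjacency nor the vertex sequences around the other faces. Thus $R$ has the following properties.

* **(R1)** Vertices adjacent in $F_H$ are adjacent in $R$.
* **(R2)** The ends of any edge of $R$ are pins of a common region. So are all the vertices on any one face that is not a hub face.

**Lemma 6.** *We have $\kappa_H(v)\le5\deg_Rv$ for each $v\in H$, and*
$$\sum_{v\in H}\kappa_H(v)\le20(h+g-2).$$

*Proof.* By (R1), $\deg_{G[H]}v\le\deg_{F_H}v\le\deg_Rv$. Each hub adjacent to $v$ occupies its own corner of $R$ at $v$, so there are at most $\deg_Rv$ such hubs. This proves the first claim.

Put $m=h+g-2$, and let $j_y\ge4$ be the number of neighbours of the hub $y$ in $H$. Triangulating the hub faces and applying (E) gives
$$e(R)+\sum_{y\in Y}(j_y-3)\le3m.$$
Since $2e(R)\ge\sum j_y\ge4|Y|$, this implies $|Y|\le m$. Therefore
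$$\sum_v\kappa_H(v)\le6e(R)+2\sum_yj_y\le18m+\sum_y(18-4j_y)\le18m+2|Y|\le20m.\qquad∎$$

Start with $H=V$. While $|H|>k$ and some vertex has cost less than $k$, delete it from $H$ and recompute the costs. By Lemma 5, it suffices to find a good placement of the final set. If that set has at most $k$ vertices, an injective placement works. Otherwise it is *stuck*, meaning that
$$h>k\quad\text{and}\quad\kappa_H(v)\ge k\ \text{ for all }v\in H.$$
By Lemma 6, a stuck set satisfies
$$(k-20)h\le20(g-2)\qquad\text{and}\qquad\deg_Rv\ge k/5\ \text{ for all }v\in H. \tag{3}$$

For $k=\lfloor20+\sqrt{20g}\rfloor$ we have $(k-20)(k+1)>20(g-2)$, so no set is stuck. This proves $c_3(M)\le20+\sqrt{20g}$.

## 5. Reaching the Heawood number

Now let $k=\eta(g)$, with $g$ large. The following proposition completes the proof of Theorem A.

**Proposition 7.** *Every stuck set $H$ has a good placement.*

All implied constants below are absolute. The definition of $\eta$ gives $6(g-2)<(k+1)(k-6)$. Hence (3) gives $h\le4k$ for large $k$, and
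$$3(h+g-2)<\binom{k+1}2+3(h-k-1). \tag{4}$$

If there is only one region, every admissible placement is good by Lemma 4, and one exists by (R1) and (H). So assume that there are at least two regions.

### Step 1. Adding chords

Call a corner $abc$ of a face *proper* if $a\ne c$. In each face of $R$ that has a proper corner and is not a triangular disc, cut off one proper corner $abc$ by a chord $ac$. Call the resulting multigraph $R^+$, and its underlying simple graph $F^+$.

No loop or disc face of length two has been created. So (E) and (4) give
$$e(R^+)<\binom{k+1}2+3(h-k-1). \tag{5}$$

Call a placement of $H$ *strong* if it properly colours $F^+$. Strong placements are admissible.

Every face of $R$ with a proper corner has three vertices that are pairwise adjacent in $F^+$. For a hub, call the three vertices of the corner cut off its face its *base*.

**Lemma 8.** *Each region has three pins whose parameters are distinct in every strong placement.*

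*Proof.* If a hub $y$ is a pin, the region contains a sector between consecutive edges $yu_i,yu_{i+1}$ of $\Gamma_H$. Take $y,u_i,u_{i+1}$.

Suppose that no pin is a hub. The edges lying in exactly one triangle of the region then form a nonempty subgraph of $G[H]$ with all degrees even. At an end of such an edge, the region contains a sector between two distinct consecutive edges of $\Gamma_H$. Both lie in $G[H]$, since no pin is a hub.

These two edges have different other ends, so the sector contains a proper corner of $R_0$. The face with that corner is not a hub face, because the sector contains no edge to a hub. It therefore lies in the region, and three of its vertices are pairwise adjacent in $F^+$. ∎

### Step 2. A certificate of small degree

**Lemma 9.** *Let $P\subseteq H\cup Y$ with $|P|\ge3$, and put $W=H\setminus P$. There is a nonzero polynomial $Q_P\in\mathbb F_2[\tau]$ with*
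$$\sum_v\deg_{\tau_v}Q_P\le126|W|$$
*and the following property. If $t$ is a strong placement with $Q_P(t)\ne0$, then every motion vanishing on $P$ is zero.*

*Proof.* Let $G^*$ be the graph on $H\cup Y$ joining any two pins of a common region.

First take $t_v=\tau_v$ for every $v$. By (S2), (S3) and Lemma 8, a motion of $G^*$ agrees with a screw on the pins of each region. Each vertex outside $H\cup Y$ lies in exactly one region, so these screws extend the motion to a motion of $G$. By Lemma 3, this is the restriction of a single screw.

Consequently, if we set $q=0$ on $P$, the edge equations of $G^*$ have only the zero solution in the unknowns $q_v$, $v\in W\cup(Y\setminus P)$.

Take the three equations joining each hub $y\notin P$ to its base. All these equations together are independent, since each triple has an invertible block in the columns of its own $q_y$. Extend them by $3|W|$ further edge equations to a nonsingular square system.

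The further edges meet at most $6|W|$ hubs. Every other hub outside $P$ occurs only in its own base equations. Delete those hubs and their equations. What remains is a nonsingular square system with at most $21|W|$ rows. Let $Q_P$ be its determinant, with $Q_P=1$ if $W=\emptyset$. Each row involves two parameters and has degree at most three in each, which gives the degree bound.

Now let $t$ be strong with $Q_P(t)\neq0$, and let $q$ be a motion vanishing on $P$. By Lemma 4, $q$ preserves every edge of $G^*$. So it vanishes on $W$, and hence on all of $H$. It vanishes at each hub by (S3), applied to the base. Finally, the screw of each region vanishes by Lemma 8 and (S1). ∎

### Step 3. Either greedy colouring succeeds or $F^+$ is almost complete

Let $P$ consist of three pins of one region, chosen as in Lemma 8. For a strong placement, every motion agrees on $P$ with a screw. So every strong placement with $Q_P(t)\ne0$ is good.

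Put $d_v=\deg_{\tau_v}Q_P$. Starting with $X=H$, and while $|X|>k$, delete any vertex $v$ with
$$\deg_{F^+[X]}v+d_v<k.$$

Suppose that we reach $|X|=k$. Give the vertices of $X$ distinct parameters in $A$, which keeps $Q_P$ nonzero. Then restore the deleted vertices in reverse order. Each must avoid the parameters of its already placed neighbours, and at most $d_v$ values that would make the partially evaluated polynomial vanish identically. This gives a good placement.

We may therefore assume that the process stops with $|X|>k$. Then
$$k|X|-126h\le2e(F^+[X])\le2e(R^+)\le k^2+O(k),$$
by (5) and $h\le4k$. Hence
$$|X|=k+O(1),\qquad e(F^+[X])\ge k^2/2-O(k). \tag{6}$$

For each edge of $F^+[X]$, mark one edge of $R^+$ with the same ends. Only $O(k)$ edges of $R^+$ are unmarked. In particular, every vertex has degree $O(k)$ in $R^+$.

By (3), every vertex outside $X$ meets at least $k/5$ unmarked edges. Let $W$ be the set of vertices with fewer than $k/10$ distinct neighbours in $R$. Again by (3), each of these meets at least $k/10$ unmarked edges. It follows that
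$$h=k+O(1),\qquad |W|=O(1). \tag{7}$$

### Step 4. The almost complete case

Apply Lemma 9 again, now with $P=H\setminus W$. Let $S$ be the set of vertices of $H$ whose variables occur in $Q_{H\setminus W}$. Then $|S|=O(1)$, and $S=\emptyset$ if $W=\emptyset$.

We claim that some strong placement is injective on $S$. If $W=\emptyset$, this follows from (H), since $F^+$ embeds in $M$.

If $W\ne\emptyset$, the parallel edges at one vertex of $W$ give $e(F^+)\le e(R^+)-k/10$. Add a clique on $S$ to $F^+$. By (5) and (7), the resulting graph has at most
$$\binom{k+1}2-\frac k{10}+O(1)<\binom{k+1}2$$
edges. It is therefore $k$-colourable, since an optimal colouring of any graph has an edge between every two colour classes. This proves the claim.

Fix such a placement $t$. It satisfies $Q_{H\setminus W}(t)\ne0$, because substituting $t$ only renames the variables of this polynomial. By splitting colour classes, we may assume that $t$ uses all $k$ values. Then at most $2(h-k)=O(1)$ vertices are not free.

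Let $q$ be a motion, and let $J$ be the graph on $H$ formed by the edges of $F^+$ that $q$ preserves. By Lemma 4 and (R2), $J$ contains all edges of $R$ and all chords outside hub faces.

Consider the chord $ac$ that cuts the corner $abc$ off the face of a hub $y$. If $b$ is free, Lemma 3 gives $\omega_{yb}=0$. The regions on the two sides of $yb$ then have the same screw. One has $a$ as a pin and the other has $c$, so $ac$ is preserved. The vertices that are not free have only $O(k)$ corners in total. By (6) and (7), $J$ therefore contains all but $O(k)$ of the pairs in $H$.

All but $O(1)$ vertices thus have at most $k/100$ non-neighbours in $J$. Choose three such vertices that are pairwise adjacent in $J$. Their parameters are distinct, so after subtracting a screw we may assume that $q$ vanishes on them. By (S3), it also vanishes on their common $J$-neighbours. So $q$ vanishes on all but at most $3k/100$ vertices of $H$.

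Each $v\in H\setminus W$ has at least $k/10$ distinct neighbours in $R$. For large $k$, three of these are free and have $q=0$. By (S3), $q_v=0$. Thus $q$ vanishes on $H\setminus W$, and Lemma 9 gives $q=0$.

Hence $t$ is good. This proves Proposition 7 and Theorem A. ∎

## 6. The plane

We now work over $\mathbb R$ and prove the upper bounds in Theorem B.

### A search tree

Fix a triangle $r_0r_1r_2$ of $\Delta$. We build a tree on $V\setminus\{r_0,r_1\}$ with root $r_2$. Each vertex $x$ of the tree receives a connected set $C_x$, which will consist of $x$ and its descendants. It also receives vertices $a(x),b(x)\notin C_x$ that form a triangle of $\Delta$ with $x$.

Start with $C_{r_2}=V\setminus\{r_0,r_1\}$, $a(r_2)=r_1$ and $b(r_2)=r_0$.

Given $v$, consider each component $C$ of $G[C_v-v]$. The link of $v$ is a cycle that meets both $C$ and its complement. So it has consecutive vertices $x\in C$ and $y\notin C$, and necessarily $y\notin C_v$. Make $x$ a child of $v$, and put
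$$C_x=C,\qquad a(x)=v,\qquad b(x)=y.$$

Let $N_x$ be the set of vertices outside $C_x$ with a neighbour in $C_x$. By induction, each vertex of $N_x$ is $r_0$, $r_1$ or a proper ancestor of $x$. Either $N_x$ is a cut, or $N_x=V\setminus C_x$, in which case it contains $r_0$ and $r_1$.

**Proposition 10.** *Let $\varphi:V\to\{1,\dots,s\}$ be a colouring in which no cut of the form $N_x$ is monochromatic. Then $G$ has a rigid map into any set of $5s$ points in $\mathbb R^2$ with no three collinear.*

*Proof.* Split the points into sets $A_1,\dots,A_s$ of size five. We will choose $p(v)\in A_{\varphi(v)}$.

We grow a set $S$ of placed vertices, closed under taking ancestors. We maintain the property that every motion of $G[S]$ vanishing at $r_0,r_1,r_2$ vanishes on $S$. Begin by placing $r_0,r_1,r_2$ at distinct points. Once $S=V$, the map is rigid.

If $S\ne V$, choose $x_1\notin S$ whose parent is in $S$, and put $o=p(a(x_1))$. The set $N_{x_1}\subseteq S$ occupies at least two points, since it either has two colours or contains $r_0,r_1$. So some vertex of $C_{x_1}$ has a neighbour $z\in S$ with $p(z)\ne o$.

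Let $x_1,\dots,x_m$ be a shortest downward path in the tree ending at such a vertex. For $i<m$, all neighbours of $x_i$ in $S$ are located at $o$. Hence $b(x_{i+1})$ is either one of $x_1,\dots,x_{i-1}$ or a vertex of $S$ located at $o$.

Place $x_1,\dots,x_m$ in order, subject to the following conditions.

* $p(x_1)\ne o$.
* If $i>1$, then $p(x_i)$ differs from $p(x_{i-1})$ and $p(b(x_i))$.
* If $i<m$, then $p(x_i)$ differs from $p(b(x_{i+1}))$.
* $p(x_m)$ differs from $o$ and $p(z)$.

Each vertex must avoid at most four points, so this is possible.

Let $q$ be a motion of the enlarged framework that vanishes on $S$. The edge $x_1a(x_1)$ shows that $q$ agrees at $x_1$ with an infinitesimal rotation about $o$. This rotation also agrees with $q$ at every vertex of $S$ located at $o$.

For $i>1$, the vertex $x_i$ is adjacent to $x_{i-1}$ and $b(x_i)$, and these three vertices occupy noncollinear points. By induction, $q$ agrees with the rotation at every $x_i$. Since $o,p(x_m),p(z)$ are noncollinear, the edge $x_mz$ forces the rotation to be zero. We may therefore add $x_1,\dots,x_m$ to $S$. ∎

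In particular, $c_2(\Delta)\le5\sigma(\Delta)$. It remains to find a colouring as in Proposition 10 with $s=O(g^{1/4}/\sqrt{\log g})$.

### Colouring the cuts

If $N_x$ is a cut, then $|N_x|\ge3$. Choose $B_x\subseteq N_x$ of size $\min(4,|N_x|)$ containing $a(x)$ and $b(x)$. Let $\mathcal B$ be the hypergraph formed by these sets. It suffices to partition $V$ into few independent sets of $\mathcal B$.

**Lemma 11.** *There are absolute constants $c',D_0>0$ with the following property. If $U\subseteq V$, $D\ge D_0$ and $e(G[U])\le D|U|$, then $U$ contains a $\mathcal B$-independent set of size at least $c'|U|\sqrt{(\log D)/D}$.*

*Proof.* Put $m=|U|$. An edge of $G$ equals $a(x)b(x)$ for at most two vertices $x$, because it lies in two triangles. So $U$ contains at most $2Dm$ members of $\mathcal B$.

Call a triple of $\mathcal B$ inside $U$ *ordinary* if it equals $N_x$ for some $x$ with $C_x\cap U=\emptyset$, and *exceptional* otherwise.

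There are at most $m$ exceptional triples. Indeed, given an exceptional $N_x$, choose $u\in C_x\cap U$ closest to $x$ in the tree. Then $a(x)$ is the nearest proper ancestor of $u$ in $U$, so $u$ determines $x$.

If $N_x$ is ordinary, with $C_x\cap U=\emptyset$, then $C_x$ is a component of $G-U$. We claim that each pair in $N_x$ lies in a triangle of $\Delta$ whose third vertex is in $C_x$. Let $u\in N_x$. By 3-connectivity, $u$ has a neighbour outside $C_x\cup N_x$. So a maximal arc of the link of $u$ inside $C_x$ is flanked by two distinct vertices. These must be the other two vertices of $N_x$, which proves the claim.

Thus a pair lies in at most two ordinary triples, and in none unless it is an edge of $G[U]$. In particular, at most $Dm$ pairs of ordinary triples share two points.

Call the following subsets of $U$ *obstacles*:

* the four-element members of $\mathcal B$;
* the exceptional triples;
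* the unions of two ordinary triples that share two points.

Form $U'$ by keeping each vertex of $U$ independently with probability $\rho=D^{-2/5}$. Let $Z_0$ count the obstacles in $U'$, and let $Z_1$ count its ordinary triples. For large $D$,
$$\mathbb EZ_0\le3Dm\rho^4+m\rho^3\le\rho m/4,\qquad \mathbb EZ_1\le2Dm\rho^3=2D^{1/5}\rho m.$$
So some outcome satisfies
$$|U'|-Z_0-\frac{Z_1}{8D^{1/5}}\ge\frac{\rho m}2.$$

Delete one vertex from each obstacle. At least $\rho m/2$ vertices remain, and on them $\mathcal B$ induces a linear triple system of average degree at most $24D^{1/5}$. At least half of these vertices have degree at most $48D^{1/5}$. Applying (I) to them gives an independent set of size
$$\Omega\Big(\rho m\sqrt{(\log D)/D^{1/5}}\Big)=\Omega\Big(m\sqrt{(\log D)/D}\Big).\qquad∎$$

**End of the proof of Theorem B.** Repeatedly delete vertices of degree at most six from $G$. The deleted vertices can be partitioned into seven independent sets of $G$. These sets are $\mathcal B$-independent, because each $B_x$ contains an edge.

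The remaining graph is empty or has minimum degree at least seven. By (E), it has at most $6g$ vertices and at most $21g$ edges.

Remove colour classes from the remaining set $U$ one at a time, using Lemma 11. While $2^{j-1}<|U|\le2^j$, the lemma applies with
$$D_j=\max\{D_0,\ \min(2^j,\,42g/2^j)\}.$$
This phase uses $O(\sqrt{D_j/\log D_j})$ colours.

There are $O(\log g)$ phases. The numbers $\min(2^j,42g/2^j)$ are at most $\sqrt{42g}$ and decay geometrically on both sides of their maximum. The total number of colours is therefore
$$O(\log g)+O\big(g^{1/4}/\sqrt{\log g}\big)=O\big(g^{1/4}/\sqrt{\log g}\big).$$
By Proposition 10, a single point set of this order works for all triangulations of $M$. ∎
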